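\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corK}{Corollary (Koebe estimate and convexity defect)}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Aff}{\mathsf A}
\newcommand{\hx}{{\hat x}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ext}{{\textstyle\bigwedge}}

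\title{A sharp distortion theorem for the inverse branches of a holomorphic endomorphism of $\Pj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the inverse branches of any holomorphic endomorphism of $\Pj^k$ along a typical backward orbit are linearized by asymptotically isometric charts, on a ball whose radius has a polynomial tail. The $n$-th chart has radius at least $\exp(-C\sqrt{n\log\log n})$, and this order is optimal. The main tool is a large deviation theorem for the singular values of the differential.
\end{abstract}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pj^k$ of algebraic degree $d\ge2$ and let $\mu$ be its equilibrium measure. This measure is mixing, satisfies $f^*\mu=d^k\mu$ and does not charge proper algebraic sets \cite{DS}. Its Lyapunov exponents $\lambda_k\le\dots\le\lambda_1$ are positive \cite{BrD}.

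When $k=1$, Koebe's theorem controls the inverse branches of $f^n$ uniformly in $n$. Two substitutes are known for $k\ge2$. Berteloot, Dupont and Molino \cite{BDM} conjugate typical inverse branches to resonant polynomial maps, see also \cite{GK,JV,KS2}. Berteloot and Dupont \cite{BD} conjugate them to linear maps by shifting the spectrum. For small $\ep<\gamma$, their $n$-th chart is defined on a ball of radius $re^{-n(\gamma+2\ep)}$ and has distortion at most $he^{5n\ep}$. In both cases the constants are measurable functions of the orbit, and nothing is said about their distribution.

Our purpose is to remove these exponential losses, to bound the distribution of the constants, and to find the true size of the charts. We make no assumption on $f$ or on its exponents.

\medskip
We use the framework of \cite{BD}. Let $X$ be the set of orbits $\hx=(x_n)_{n\in\Z}$ which avoid the critical set, let $\tau\hx=(x_{n-1})_n$, and let $\hat\mu$ be the $\tau$-invariant lift of $\mu$. We write $f^{-n}_\hx$ for the inverse branch of $f^n$ taking $x_0$ to $x_{-n}$, and $D_{\hx,n}$ for its differential at $x_0$. Norms, distances and the balls $B_x(r)$ refer to the Fubini--Study metric.

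Let $\Lambda_l<\dots<\Lambda_1$ be the distinct exponents and $T_{x_0}\Pj^k=\oplus_jE_j(\hx)$ the Oseledec splitting. The spectrum is \emph{resonant} if $\sum_i\alpha_i\Lambda_i=\Lambda_j$ for some $j$ and some $\alpha\in\N^l$ with $|\alpha|\ge2$. Let $w_{\hx,n}$ be the least number such that
\[
w_{\hx,n}^{-1}\,e^{-n\Lambda_j}|v|\le|D_{\hx,n}v|\le w_{\hx,n}\,e^{-n\Lambda_j}|v|\qquad\text{for all $j$ and all } v\in E_j(\hx).
\]
A measurable function $K\ge0$ on a probability space is \emph{tame} if the probability of $\{K>t\}$ is $O(t^{-c})$ for some $c>0$. A sequence of functions $(a_n)_{n\ge0}$ is \emph{mild} if $\sup_ne^{-n\ep}a_n$ is tame for every $\ep>0$. We set
\[
\ell(n):=\sqrt{n\log\log n},\qquad\delta_n:=e^{-n\Lambda_l/2}.
\]

\begin{thmA}
Let $f$ be a holomorphic endomorphism of $\Pj^k$ of degree $d\ge2$. There exist a constant $C$, measurable functions $r_\hx,\rho_{\hx,n}\in\,]0,1]$ and, for $\hat\mu$-almost every $\hx$, injective holomorphic maps
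\[
\varphi_{\hx,n}:B_{x_{-n}}(\rho_{\hx,n})\to T_{x_{-n}}\Pj^k\qquad(n\ge0),
\]
which send $x_{-n}$ to $0$, are tangent to the identity, and have the following properties.
\begin{enumerate}
\item For every $n\ge0$ the following diagram is well defined and commutes:
\[
\xymatrix{
B_{x_0}(r_\hx)\ar[rr]^{f^{-n}_\hx}\ar[d]_{\varphi_{\hx,0}}&&B_{x_{-n}}(\delta_n\rho_{\hx,n})\ar[d]^{\varphi_{\hx,n}}\\
T_{x_0}\Pj^k\ar[rr]^{D_{\hx,n}}&&T_{x_{-n}}\Pj^k.}
\]
\item For $0<t\le1$ and $u,v\in B_{x_{-n}}(t\rho_{\hx,n})$,
\[
e^{-t}\dist(u,v)\le|\varphi_{\hx,n}(u)-\varphi_{\hx,n}(v)|\le e^t\dist(u,v).
\]
\item The function $1/r_\hx$ is tame. The sequences $(1/\rho_{\hx,n})_n$ and $(w_{\hx,n})_n$ are mild.
\item Almost surely, $\rho_{\hx,n}\ge e^{-C\ell(n)}$ and $w_{\hx,n}\le e^{C\ell(n)}$ for all large $n$. If the spectrum is not resonant, then $\rho_{\hx,n}\ge(n+1)^{-C}/K(\hx)$ for all $n$, with $K$ tame.
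\end{enumerate}
\end{thmA}

Up to constants, the charts of \cite{BD} are recovered by composing $\varphi_{\hx,n}$ with $e^{n\gamma}$ times Pesin's linear change of coordinates. The next statement has absolute constants, like Koebe's theorem. Its last assertion replaces the convexity defect $he^{5n\ep}$ of \cite{BD} by a number which tends to $1$.

\begin{corK}
There are $C,c>0$ such that, for every $0<r<1$, the following holds for all $\hx$ outside a set of $\hat\mu$-measure at most $Cr^c$. Every $f^{-n}_\hx$ is defined on $B_{x_0}(r)$, and for distinct $u,v$ in this ball
\[
e^{-\delta_n}\le\frac{\dist(f^{-n}_\hx(u),f^{-n}_\hx(v))}{|D_{\hx,n}(\varphi_{\hx,0}(u)-\varphi_{\hx,0}(v))|}\le e^{\delta_n}.
\]
The singular values of $d_uf^{-n}_\hx$ are those of $D_{\hx,n}$ up to a factor $e^2$. Any two points $p,q$ of $f^{-n}_\hx(B_{x_0}(e^{-2}r))$ are joined in $f^{-n}_\hx(B_{x_0}(r))$ by a path of length at most $e^{2\delta_n}\dist(p,q)$.
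\end{corK}

One would like charts of bounded distortion on balls of fixed, or at least polynomial, radius. This is impossible in general, and the order $\ell(n)$ cannot be improved.

\begin{thmB}
There exist an endomorphism of $\Pj^2$ with $\Lambda_1=2\Lambda_2$ and a constant $c>0$ such that the following holds for $\hat\mu$-almost every $\hx$. Let $\varphi_n:B_{x_{-n}}(\rho_n)\to\C^2$, $n\ge0$, be bi-Lipschitz holomorphic maps sending $x_{-n}$ to $0$, with $\sup_n\operatorname{Lip}(\varphi_n)\operatorname{Lip}(\varphi_n^{-1})<\infty$. If every germ $\varphi_n\circ f^{-n}_\hx\circ\varphi_0^{-1}$ is linear, then $\rho_n\le e^{-c\ell(n)}$ for infinitely many $n$.
\end{thmB}

The polynomial bounds of Theorem A are also optimal apart from their exponents, which we do not determine (Remark \ref{cheb}).

Items 1 and 2, with radii that are merely subexponential, only need the classical Poincar\'e--Dulac method used in \cite{BDM,BD}. In that form they hold for every ergodic measure with positive exponents (Remark \ref{other}). The substance of Theorem A lies in Items 3 and 4, which we prove for $\mu$ only. They rest on the next result, where $\sigma_1\ge\dots\ge\sigma_k$ denote the singular values.

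\begin{thmC}
For every $f$ and every $\ep>0$ there are $C,c>0$ such that
\[
\mu\{x:|\log\sigma_i(d_xf^n)-n\lambda_i|>n\ep\}\le Ce^{-cn}\qquad(n\ge1,\ 1\le i\le k).
\]
\end{thmC}

Large deviation estimates for $(f,\mu)$ were known for Birkhoff sums, see \cite{DNS,BiD}. The idea of deducing quantitative Pesin theory from a statement like Theorem C is due to Gou\"ezel and Stoyanov \cite{GS}. They prove such statements for certain continuous invertible cocycles over subshifts, mainly under assumptions on holonomies, which are not available here.

We follow the scheme of Furstenberg and Kifer \cite{FK} for random matrices. The obstacle is a measurable invariant subbundle of slow vectors, and the new point is that Siu's theorem forces it to be algebraic. For expanding polynomial skew products, a related rigidity theorem was proved by other means by He \cite{H}. For Item 4 we combine Ledrappier's invariance principle \cite{L} with an amenable reduction, in the spirit of Kalinin and Sadovskaya \cite{KS1}, and with Gordin's martingale method \cite{G}.

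\section{Proof of Theorem A}

This section reduces Theorem A to Theorem C, Proposition \ref{lil} and a statement on chains of contractions (Theorem D). These are proved in Sections \ref{secLD}, \ref{secLIL} and \ref{secchain} respectively.

\subsection{Tame functions and inverse branches}

The letters $C,c$ denote positive constants and $K\ge2$ a tame function; all may change from line to line. A function is tame if and only if some positive power of it is integrable. Sums, products and positive powers of tame functions are therefore tame. If $K^p$ is integrable, then so is $\sum_n(1+|n|)^{-2}K^p\circ\tau^n$. Hence
\begin{equation}\label{shift}
K\circ\tau^n\le K'(1+|n|)^C\qquad(n\in\Z),\quad\text{with $K'$ tame.}
\end{equation}

We use two known facts. The first is due to de Th\'elin, Dinh and Kaufmann \cite[Proposition 3.1]{dTDK}: there is $\beta>0$ such that, for every hypersurface $V$ and every $t>0$,
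\begin{equation}\label{tube}
\mu\{\dist(\cdot,V)<t\}\le2\deg(V)\,t^\beta.
\end{equation}
The second is Dupont's coding \cite[Theorem A]{D}. Let $\nu$ be the uniform product measure on $\Sigma=\{1,\dots,d^k\}^\N$ and $s$ the shift. There are a measurable map $\pi:\Sigma\to\Pj^k$, with $\pi_*\nu=\mu$ and $\pi\circ s=f\circ\pi$, and maps $\pi_m:\Sigma\to\Pj^k$ depending only on the first $m$ symbols, such that
\begin{equation}\label{code}
\nu\{\dist(\pi,\pi_m)>e^{-cm}\}\le Ce^{-cm}.
\end{equation}

Let $V_n$ be the hypersurface of critical values of $f^n$. Its degree is at most $C^n$.

\begin{lem}\label{ueda}
If a small ball $B_y(t)$ avoids $V_n$, then every inverse branch $g$ of $f^n$ on it satisfies $\|d_yg\|\le C/t$. Consequently $\mu\{\|(d_xf^n)^{-1}\|>t\}\le C^nt^{-\beta}$.
\end{lem}

\begin{proof}
The lifting argument is Ueda's \cite{U}. Let $\tilde f$ be a homogeneous lift of $f$ to $\C^{k+1}$, and let $\zeta$ be a holomorphic lift of the inclusion of $B_y(t)$ with $1\le|\zeta|\le2$. Take any holomorphic lift of $g$ and multiply it by a $d^n$-th root of a suitable nonvanishing function. This gives a lift $\tilde g$ with $\tilde f^n\circ\tilde g=\zeta$. Since $|\tilde f(z)|/|z|^d$ is bounded above and below, so is $|\tilde g|$, uniformly in $n$. Cauchy's estimates give the first assertion. The second follows from \eqref{tube} and the invariance of $\mu$.
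\end{proof}

\subsection{The Oseledec splitting with tame constants}

The next proposition is a variant, with polynomial bounds, of the quantitative Oseledec theorem of \cite{GS}.

\begin{prop}\label{osel}
The projections associated with $\oplus_jE_j(\hx)$ have tame norms, and the sequence $(w_{\hx,n})_n$ is mild.
\end{prop}

\begin{proof}
For integers $a\le b$ let $D_{a,b}:=D_{\tau^a\hx,b-a}$. For each $\ep>0$ there is a tame $K$ such that
\begin{equation}\label{sing}
|\log\sigma_i(D_{a,b}^{-1})-(b-a)\lambda_i|\le\log K+\ep(|a|+|b|).
\end{equation}
By \eqref{shift} it is enough to treat $a=0$. By Theorem C, the inequality with $K=t$ fails for some $b>c_0\log t$ with probability $O(t^{-cc_0})$. By Lemma \ref{ueda} and $\|df^b\|\le C^b$, it fails for some $b\le c_0\log t$ with probability $O(t^{Cc_0-\beta})$. A small $c_0$ gives \eqref{sing}.

Set $G_j:=E_j\oplus\dots\oplus E_l$ and $G'_j:=E_1\oplus\dots\oplus E_{j-1}$. Fix $2\le j\le l$, and let $p:=\dim G_j$, $\delta:=\Lambda_{j-1}-\Lambda_j$ and $M_{a,b}:=\ext^pD_{a,b}$. Let $v_n$ and $u_n$ be unit vectors most expanded by $M_{0,n}$ and by the adjoint of $M_{-n,0}$ respectively. For a unit vector $\xi\perp v_n$ we have
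\[
\|M_{0,n+1}\|\,|\langle\xi,v_{n+1}\rangle|\le|M_{0,n+1}\xi|\le\|M_{n,n+1}\|\,\sigma_2(M_{0,n}).
\]
By \eqref{sing}, with $\ep$ small, the lines spanned by $v_n$ and $v_{n+1}$ make an angle at most $Ke^{-n\delta/2}$. The same holds for $u_n$. So there are unit vectors $u,v$ such that
\begin{equation}\label{conv}
\angle(\C u_n,\C u)+\angle(\C v_n,\C v)\le Ke^{-n\delta/2}.
\end{equation}
As in the usual proof of Oseledec's theorem, $u$ spans $\ext^pG_j$ and $v$ spans $\ext^p(G'_j)^\perp$.

Splitting off the top singular directions gives
\[
\|M_{-n,n}\|\le\|M_{0,n}\|\,\|M_{-n,0}\|\,\big(|\langle u_n,v_n\rangle|+Ke^{-n\delta/2}\big).
\]
With \eqref{sing} and \eqref{conv} this yields $|\langle u,v\rangle|\ge K^{-1}e^{-n\delta/4}-Ke^{-n\delta/2}$ for every $n$. Taking $n=\lceil4\delta^{-1}\log(2K^2)\rceil$, we see that $1/|\langle u,v\rangle|$ is tame. Now $|\langle u,v\rangle|$ is the product of the sines of the principal angles between $G_j$ and $G'_j$. This proves the first assertion.

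Next, $|\det D_{0,n}|_{G_j}|=|M_{0,n}u|\ge|\langle u,v_n\rangle|\,\|M_{0,n}\|$. For $n\ge C\log K$ the inner product is at least $1/K$. For smaller $n$, \eqref{sing} bounds $\|M_{0,n}\|\,\|M_{0,n}^{-1}\|$ by a power of $K$. Thus $|\det D_{0,n}|_{G_j}|$ equals $\|M_{0,n}\|$ up to a tame factor independent of $n$. This is also true for $j=1$.

For a unit vector $\xi\in E_j$ and $p':=\dim G_{j+1}$, the bound on the angles at $\tau^n\hx$ gives
\[
|D_{0,n}\xi|\cdot|\det D_{0,n}|_{G_{j+1}}|\le(K\circ\tau^n)\,\|\ext^{p'+1}D_{0,n}\|.
\]
Hence $e^{n\Lambda_j}\|D_{0,n}|_{E_j}\|$ is mild. Comparing the determinants on $G_j$ and $G_{j+1}$ shows that the determinant of $e^{n\Lambda_j}D_{0,n}|_{E_j}$ has a mild inverse. The norm of the inverse of this map is therefore mild too.
\end{proof}

\begin{prop}\label{lil}
There is a constant $C$ such that $\limsup_n\ell(n)^{-1}\log w_{\hx,n}\le C$ almost surely.
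\end{prop}

\subsection{Theorem A from the linearization of chains}

Let $\C^k=\oplus_jL_j$ be an orthogonal splitting with $\dim L_j=\dim E_j$, and let $\Bb(t)$ be the Euclidean ball of radius $t$. For a sequence of maps $(F_n)$ and $m\ge n$ we write $F_{n,m}:=F_{m-1}\circ\dots\circ F_n$.

\begin{thmD}
There is $C\ge1$, depending only on $k$ and the $\Lambda_j$, such that the following holds for all small enough $\ep>0$. Let $n+2\le R_n\le R_{n+1}\le e^\ep R_n$ for $n\ge0$. Let $F_n:\Bb(1/R_n)\to\Bb(1)$ be holomorphic maps fixing $0$, whose linear parts $A_n$ are invertible and preserve each $L_j$. Assume that, for all $j$ and $m\ge n$,
\begin{equation}\label{hyp}
\big\|\big(e^{(m-n)\Lambda_j}A_{n,m}|_{L_j}\big)^{\pm1}\big\|\le R_ne^{\ep(m-n)}.
\end{equation}
If the spectrum is resonant, assume also that the left-hand side is at most $R_m$. Then:
\begin{enumerate}
\item $F_{n,m}$ is defined on $\Bb(R_n^{-C})$, where $|F_{n,m}(z)|\le2R_ne^{-(\Lambda_l-\ep)(m-n)}|z|$;
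\item there are holomorphic maps $\phi_n:\Bb(R_n^{-C})\to\C^k$ fixing $0$, with $\|d_z\phi_n-\Id\|\le R_n^C|z|$, such that $\phi_{n+1}\circ F_n=A_n\circ\phi_n$ near $0$.
\end{enumerate}
\end{thmD}

Let us deduce Theorem A. Let $\psi_x:T_x\Pj^k\to\Pj^k$ be the affine chart centered at $x$ which is tangent to the identity and omits the hyperplane orthogonal to $x$. On the ball of radius $t\le1$ it distorts distances by a factor $1+O(t^2)$. Let $Q_n:T_{x_{-n}}\Pj^k\to\C^k$ be a linear map sending each $E_j(\tau^n\hx)$ isometrically onto $L_j$, and set
\[
F_n:=Q_{n+1}\circ\psi_{x_{-n-1}}^{-1}\circ f^{-1}_{\tau^n\hx}\circ\psi_{x_{-n}}\circ Q_n^{-1}.
\]
By the inverse function theorem, $f^{-1}_\hx$ is defined and $C\|D_{\hx,1}\|$-Lipschitz on a ball of radius $c\|D_{\hx,1}\|^{-2}$. Fix a small $\ep$. By Lemma \ref{ueda} and Proposition \ref{osel}, there is a tame $K$ such that $K_n:=K(\tau^n\hx)$ satisfies
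\[
\|Q_n^{\pm1}\|\le K_n,\qquad F_n:\Bb(1/K_n)\to\Bb(1),\qquad w_{\tau^n\hx,m-n}\le K_ne^{\ep(m-n)}.
\]
Let $a_n:=K_n+n+2$ in the nonresonant case, and $a_n:=K_n+n+2+w_{\hx,n}^2$ in the resonant case. Define
\[
R_n:=\sup_{m\ge0}\,a_me^{-\ep\max(m-n,0)}.
\]
Then $a_n\le R_n\le R_{n+1}\le e^\ep R_n$. The left-hand side of \eqref{hyp} equals at most $w_{\tau^n\hx,m-n}$, and also at most $w_{\hx,n}w_{\hx,m}$. In the resonant case the latter is at most $R_m$. So Theorem D applies, and we put
\[
\varphi_{\hx,n}:=Q_n^{-1}\circ\phi_n\circ Q_n\circ\psi_{x_{-n}}^{-1},\qquad\rho_{\hx,n}:=R_n^{-C'},\qquad r_\hx:=R_0^{-C'-5}.
\]
The differential of $Q_n^{-1}\phi_nQ_n$ at $v$ is within $R_n^{C+3}|v|$ of the identity. This gives Item 2 when $C'$ is large in terms of $C$. For $u\in B_{x_0}(r_\hx)$ we get
\[
\dist(f_\hx^{-n}(u),x_{-n})<4R_nR_0^2\,e^{-n(\Lambda_l-\ep)}r_\hx\le\delta_n\rho_{\hx,n},
\]
provided that $(C'+2)\ep\le\Lambda_l/2$. We may assume this, since $C'$ does not depend on $\ep$. The diagram of Item 1 commutes near $x_0$, hence on $B_{x_0}(r_\hx)$.

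It remains to estimate $R_n$. The sequence $(a_n)$ is mild by \eqref{shift} and Proposition \ref{osel}. By Proposition \ref{lil} it is almost surely $O(e^{C\ell(n)})$. In the nonresonant case it is at most $K'(n+1)^C$ with $K'$ tame. Each of these bounds passes to $R_n$, which gives Items 3 and 4. \qed

\begin{rem}\label{other}
For Items 1 and 2 we only used that $a_n$ grows subexponentially. By the Oseledec--Pesin theorem, they hold for every ergodic measure with positive exponents, with $\frac1n\log\rho_{\hx,n}\to0$.
\end{rem}

\subsection{Proof of the Corollary}

By Item 3 we have $r_\hx\ge r$ outside a set of measure at most $Cr^c$. The two-point estimate follows from Item 1 and from Item 2 with $t=\delta_n$. Letting $v$ tend to $u$ gives the assertion on singular values, because $\|(d_u\varphi_{\hx,0})^{\pm1}\|\le e$.

By Item 2, the ball of radius $r/e$ in $T_{x_0}\Pj^k$ contains $\varphi_{\hx,0}(B_{x_0}(e^{-2}r))$ and is contained in $\varphi_{\hx,0}(B_{x_0}(r))$. Join $\varphi_{\hx,0}(f^np)$ to $\varphi_{\hx,0}(f^nq)$ by a segment $I$ in this ball. By the two-point estimate, the path $f^{-n}_\hx\circ\varphi_{\hx,0}^{-1}(I)$ has length at most $e^{\delta_n}\operatorname{length}(D_{\hx,n}I)\le e^{2\delta_n}\dist(p,q)$. \qed

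\section{Linearization of chains of holomorphic contractions}\label{secchain}

We prove Theorem D. The constants $C$ do not depend on $\ep$. Since $R_n\ge2$, constant factors are absorbed in powers of $R_n$. We use throughout that $R_m\le R_ne^{\ep(m-n)}$ for $m\ge n$.

\subsection*{Step 1: Contraction}

By Cauchy's estimates, $N_i:=F_i-A_i$ satisfies $|N_i(z)|\le R_i^{C_0}|z|^2$ on $\Bb(1/(2R_i))$. Let $a:=\Lambda_l-\ep$, $|z|<R_n^{-C}$ and $z_m:=F_{n,m}(z)$. Then
\[
z_m=A_{n,m}z+\sum_{i=n}^{m-1}A_{i+1,m}N_i(z_i).
\]
Assume inductively that $|z_i|\le2R_ne^{-a(i-n)}|z|$ for $i<m$. These points lie in $\Bb(1/(2R_i))$, and the sum above has norm at most
\[
R_n^{C_1}|z|^2\,e^{-a(m-n)}\sum_{i\ge n}e^{(-a+(C_0+1)\ep)(i-n)}.
\]
For $\ep$ small and $C$ large, this is at most $R_ne^{-a(m-n)}|z|$. Item 1 follows.

\subsection*{Step 2: Solving the homological equations}

Let $q:=\lfloor\Lambda_1/\Lambda_l\rfloor$. We construct $P_n=\Id+h_n^{(2)}+\dots+h_n^{(q)}$, with $h_n^{(p)}$ homogeneous of degree $p$ and of norm at most $R_n^C$, such that
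\begin{equation}\label{jet}
P_{n+1}\circ F_n=A_n\circ P_n+O(|z|^{q+1}).
\end{equation}
Suppose that the terms of degree less than $p$ are known. For $h_n=h_n^{(p)}$, the part of degree $p$ of \eqref{jet} reads
\[
h_{n+1}=\mathcal A_nh_n+g_n,\qquad\mathcal A_nh:=A_n\circ h\circ A_n^{-1},
\]
where $g_n$ is known and $\|g_n\|\le R_n^C$.

The space of $p$-homogeneous maps is a direct sum of subspaces preserved by the $\mathcal A_n$. Each consists of the maps with values in some $L_j$ which have degree $\alpha_i$ in the variables of $L_i$. On such a subspace put $\kappa:=\sum_i\alpha_i\Lambda_i-\Lambda_j$. Then $(e^{-(m-n)\kappa}\mathcal A_{n,m})^{\pm1}$ is bounded by a constant times the $(p+1)$-th power of the bound in \eqref{hyp}. We take
\[
h_n:=-\sum_{m\ge n}\mathcal A_{n,m+1}^{-1}g_m\quad\text{if }\kappa>0,\qquad
h_n:=\sum_{0\le m<n}\mathcal A_{m+1,n}g_m\quad\text{if }\kappa\le0.
\]
If $\kappa\ne0$ and $\ep$ is small, the sum is dominated by $R_n^C$ times a geometric series of ratio $e^{-|\kappa|/2}$. If $\kappa=0$, the spectrum is resonant. By the additional assumption, the sum then has $n\le R_n$ terms, each at most $R_n^C$. This completes the induction. The resonant terms are thus absorbed by the charts, starting from the value $0$ at time $0$.

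\subsection*{Step 3: Passing to the limit}

By \eqref{jet} and Schwarz's lemma, $|P_{m+1}\circ F_m(z)-A_m\circ P_m(z)|\le R_m^C|z|^{q+1}$ on $\Bb(1/R_m)$. By Step 1, consecutive terms of the sequence $(A_{n,m}^{-1}\circ P_m\circ F_{n,m})_{m\ge n}$ differ on $\Bb(R_n^{-C})$ by at most
\[
R_n^C|z|^{q+1}\exp\big((\Lambda_1-(q+1)\Lambda_l+C\ep)(m-n)\big).
\]
Since $(q+1)\Lambda_l>\Lambda_1$, the sequence converges for small $\ep$. Its limit $\phi_n$ satisfies $\phi_{n+1}\circ F_n=A_n\circ\phi_n$ and $|\phi_n(z)-z|\le R_n^C|z|^2$. Cauchy's estimates give Item 2 after increasing $C$. \qed

\section{Large deviations for the differential}\label{secLD}

We prove Theorem C. Let $J:=C_0-\log|\det df|$, with $C_0$ so large that $J\ge0$ and $J\ge\log\|(\ext^pdf)^{-1}\|$ for all $p$. The two following estimates on Birkhoff sums are proved in the Appendix.

\begin{lem}\label{LD1}
Let $\psi$ be bounded and continuous at $\mu$-almost every point. For $N\ge1$ and $\ep>0$, the set where $|\sum_{i<n}\psi\circ f^{iN}-n\int\psi\,d\mu|>n\ep$ has measure at most $Ce^{-cn}$.
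\end{lem}

\begin{lem}\label{LD2}
For every $\ep>0$ there is $M$ such that the set where $\sum_{i<n}(J\circ f^i-M)^+>n\ep$ has measure at most $Ce^{-cn}$.
\end{lem}

Fix $1\le p\le k$. Let $\EE:=\ext^pT^*\Pj^k$ and $L:=\lambda_1+\dots+\lambda_p$. Let $A_n(\hx):\EE_{x_0}\to\EE_{x_{-n}}$ be the pull-back by $f^n$. This is a cocycle over $\tau$ with top exponent $L$, and $\|A_n\|=(\sigma_1\cdots\sigma_p)(d_{x_{-n}}f^n)\le C^n$. It suffices to prove that $|\log\|A_n\|-nL|>n\ep$ has exponentially small probability.

Since $f^*\mu=d^k\mu$, the sequence $(x_{-n})_{n\ge0}$ is a stationary Markov chain which picks each preimage with probability $d^{-k}$. We write $\Pb_y$ and $\Ex_y$ for probability and expectation given $x_0=y$.

\subsection*{Step 1: The slow subbundle}

Following \cite{FK}, define the subspace
\[
F(y):=\{\xi\in\EE_y:\ \limsup_n\tfrac1n\log|A_n\xi|<L\quad\Pb_y\text{-almost surely}\}.
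\]
Each preimage has positive probability, so $A_1F(x_0)\subset F(x_{-1})$. By ergodicity $\dim F$ is almost everywhere constant, and the inclusion is an equality.

Almost surely, $F(x_0)$ lies in the sum of the Oseledec spaces of $A$ whose exponents are smaller than $L$. Hence $F\ne\EE$, and if $F\ne0$ the top exponent $L'$ of $A|_F$ is smaller than $L$. Moreover the Oseledec angles are subexponential. So a vector with exponent $L$ still has exponent $L$ for the cocycle $\bar A$ induced on $\EE/F$. We give $\EE/F$ the quotient norm and set
\[
W_n(y):=\min\{\Ex_y\log|\bar A_n\xi|:\ \xi\in\EE_y/F(y),\ |\xi|=1\}.
\]

\begin{lem}\label{FKlem}
$W_n/n$ tends to $L$ in $L^1(\mu)$.
\end{lem}

\begin{proof}
We have $W_n\le\Ex_y\log\|A_n\|$, and $\frac1n\Ex_y\log\|A_n\|$ tends to $L$ in $L^1(\mu)$ by Kingman's theorem. It is therefore enough to rule out that $\frac1n\int W_n\,d\mu$ tends to some $L^-<L$ along a subsequence.

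Assume that it does, and choose measurable minimizers $\xi_n(y)$. Let $m_n$ be the law of $(x_{-i},[\bar A_i\xi_n(x_0)])$, with $i$ uniform in $\{0,\dots,n-1\}$. These measures on $\Pj(\EE/F)$ project to $\mu$. After a measurable unitary trivialization, they lie in the unit ball of the dual of $L^1(\mu;\mathcal C(\Pj^{r-1}))$, where $r$ is the rank of $\EE/F$. Let $m$ be a weak-$*$ cluster point along the subsequence.

The Markov operator of the chain $(x_{-i},[\bar A_i\xi])$ preserves this space of test functions, so $m$ is stationary. The function $\Ex_y\log(|\bar A_1\xi|/|\xi|)$ belongs to the same space, and its $m_n$-integral is $\frac1n\int W_n\,d\mu$. Its $m$-integral is thus $L^-$.

By Birkhoff's theorem on the ergodic components of $m$, there is a set of positive $m$-measure of points $(y,[\xi])$ for which $\lim\frac1n\log|\bar A_n\xi|<L$ holds $\Pb_y$-almost surely. As noted above, a lift of such a $\xi$ to $\EE_y$ then almost surely has exponent smaller than $L$. So this lift lies in $F(y)$, which is absurd.
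\end{proof}

\subsection*{Step 2: The slow subbundle is algebraic}

\begin{prop}\label{alg}
$F$ coincides $\mu$-almost everywhere with a holomorphic subbundle of $\EE$ defined over a Zariski open subset of $\Pj^k$.
\end{prop}

\begin{proof}
We may assume $F\ne0$. On the projective manifold $Y:=\Pj(\EE)$ of lines in $\EE$, define
\[
\Psi_n(y,[\xi]):=d^{-kn}\sum_{f^n(x)=y}\log\frac{|(d_xf^n)^*\xi|}{|\xi|},
\]
counting preimages with multiplicity. By the Euler sequence, $\EE$ is a Hermitian subbundle of a sum of copies of $\mathcal O(-p)$. Hence $\log|\xi|$ is plurisubharmonic (psh) on the total space of $\EE$. It follows that $\Psi_n+\log|\xi|$ is psh over $\Pj^k\setminus V_n$. Being continuous with values in $[-\infty,\infty[$, it is psh everywhere. Thus all the $\Psi_n$ are $\theta$-psh on $Y$ for one smooth closed form $\theta$.

We first bound $\Psi_n$ near $\Pj(F(y))$. By \eqref{tube} and the Borel--Cantelli lemma, almost every $y$ satisfies $\dist(y,V_n)\ge e^{-C_1n}$ for large $n$. By Lemma \ref{ueda}, all inverse branches of $f^n$ are then $Ce^{C_1n}$-Lipschitz on $B_y(e^{-C_1n}/2)$. The function $(x,\xi)\mapsto|(d_xf^n)^*\xi|$ is $C^n$-Lipschitz on unit covectors. So there is a constant $C_2$ such that $\Psi_n\le\Ex_y\log(\|A_n|_F\|+e^{nL'})$ on the $e^{-C_2n}$-neighbourhood of $\Pj(F(y))$ in $Y$. By Fatou's lemma, for almost every $y$ and all large $n$,
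\begin{equation}\label{near}
\Psi_n\le n(L+L')/2\quad\text{on the $e^{-C_2n}$-neighbourhood of }\Pj(F(y)).
\end{equation}

Let $Z\subset Y$ be an irreducible algebraic set of minimal dimension such that $S:=\{y:\Pj(F(y))\subset Z\}$ has positive measure. We claim that the fibre $Z_y$ equals $\Pj(F(y))$ for almost every $y\in S$.

Suppose not. By Lemma \ref{FKlem}, $W_n/n\to L$ almost everywhere along a subsequence. Choose a point $y$ where this holds and a point $[\xi]\in Z_y\setminus\Pj(F(y))$. Then
\[
\sup_Z\Psi_n\ge\Psi_n(y,[\xi])\ge W_n(y)-O(1)=nL-o(n).
\]
Let $\tilde Z\to Z$ be a resolution of singularities, which is an isomorphism over a Zariski open set $Z^0$. By the compactness of normalized $\theta$-psh functions, a further subsequence of $\psi_n:=\Psi_n-\sup_Z\Psi_n$ converges in $L^1(\tilde Z)$ to a quasi-psh function $\psi$.

Take a typical $y\in S$, a point $z\in Z^0\cap\Pj(F(y))$, and local coordinates $\zeta$ on $Z^0$ centered at $z$. We have $\psi_n\le0$. By \eqref{near}, $\psi_n\le-n(L-L')/3$ for $|\zeta|\le e^{-2C_2n}$ and $n$ large. The maximum of a psh function on $\{|\zeta|\le t\}$ is convex in $\log t$. After adding a local potential of $\theta$, we obtain
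\[
\psi_n(\zeta)\le c_1\log|\zeta|+O(1)\quad\text{for }|\zeta|\ge e^{-2C_2n},\qquad c_1:=\frac{L-L'}{6C_2},
\]
uniformly in $n$. Therefore the Lelong number of $\psi$ at $z$ is at least $c_1$.

By Siu's theorem \cite{S}, the points where the Lelong number is at least $c_1$ form a proper analytic subset of $\tilde Z$. Its image in $Z$, together with $Z\setminus Z^0$, is a proper algebraic subset of $Z$ which contains $\Pj(F(y))$ for almost every $y\in S$. One of its irreducible components contradicts the minimality of $\dim Z$. The claim is proved.

As $\mu$ does not charge proper algebraic sets, $Z$ projects onto $\Pj^k$. The linear spans of its fibres form an algebraic subbundle $F'$ over a Zariski open set, and $F=F'$ almost everywhere on $S$. By mixing, $\mu(S\cap f^{-n}S)>0$ for some $n\ge1$. The algebraic relation $(d_xf^n)^*F'(f^nx)=F'(x)$ thus holds on a Zariski dense set, hence generically. So $\{F=F'\}$ is invariant under the ergodic map $f^n$, and has full measure.
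\end{proof}

\subsection*{Step 3: Conclusion}

Fix $\ep>0$. For the upper bound, choose $N$ and $M$ such that the continuous function $\max(\log\|\ext^pdf^N\|,-M)$ has integral at most $N(L+\ep)$. Submultiplicativity and Lemma \ref{LD1} give $\log\|A_{nN}\|\le nN(L+2\ep)$ outside a set of exponentially small measure.

For the lower bound, choose $N$ with $\int W_N\,d\mu\ge N(L-\ep)$, and take $M$ from Lemma \ref{LD2}. Let $\xi$ be a measurable unit section of $\EE/F$, evaluated at $x_0$, and set
\[
\Delta_i:=\log\frac{|\bar A_{(i+1)N}\xi|}{|\bar A_{iN}\xi|},\qquad\Delta'_i:=\max(\Delta_i,-NM),\qquad W':=\max(W_N,-NM).
\]
The $\Delta'_i$ are uniformly bounded, and the conditional expectation of $\Delta'_i$ given $x_{-iN}$ is at least $W'(x_{-iN})$. The function $W'$ is bounded. By Proposition \ref{alg} it is continuous outside a proper algebraic set. Finally,
\[
\Delta'_i-\Delta_i\le\sum_{iN<m\le(i+1)N}(J(x_{-m})-M)^+.
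\]
We apply Azuma's inequality to the $\Delta'_i$, Lemma \ref{LD1} to $W'$, and Lemma \ref{LD2} to the differences $\Delta'_i-\Delta_i$. Outside a set of exponentially small measure, this gives
\[
\log\|A_{nN}\|\ge\sum_{i<n}\Delta_i\ge nN(L-4\ep).
\]
Since $\|A_1\|$ is bounded, both estimates extend to times which are not multiples of $N$. \qed

\section{Fluctuations in the Oseledec spaces}\label{secLIL}

We prove Proposition \ref{lil}. Let $\Pb$ be the uniform product measure on $\Omega:=\{1,\dots,d^k\}^\Z$, and let $(T\om)_i=\om_{i+1}$. We write $\om^-=(\om_i)_{i<0}$ and $\om^+=(\om_i)_{i\ge0}$. The formula $x_{-n}=\pi(\om_{n-1},\om_{n-2},\dots)$ makes $(X,\hat\mu,\tau)$ a factor of $(\Omega,\Pb,T)$.

A matrix-valued function $u$ on $\Omega$ is \emph{regular} if $\|u\|$ is tame and if $\|u-u_n\|\le Ke^{-cn}$ for some functions $u_n$ of $(\om_i)_{|i|\le n}$. By \eqref{code}, $x_0$ is regular, where $\Pj^k$ is embedded in a Euclidean space. By Fubini's theorem, a regular function remains regular when $\om^+$ or $\om^-$ is frozen at a typical value. We also use the following rule.

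\begin{itemize}
\item[(R)] Let $\|u\|$ be tame. Suppose that, for $n\ge C\log K$, $u$ is within $Ke^{-cn}$ of a function $\Phi_n$ of the values of finitely many regular functions at times $|i|\le n$. Suppose that $\Phi_n$ is $Ke^{Cn}$-Lipschitz on the ball of radius $(Ke^{Cn})^{-1}$ around these values. Then $u$ is regular.
\end{itemize}
To see this, replace the arguments of $\Phi_n$ by their approximations of order $bn$, with $b$ large, and truncate the result at norm $e^n$. The error is exponentially small for $n\ge C\log K$. For smaller $n$ it is at most $\|u\|+e^n$, which is at most $e^{-cn}$ times a tame function. In particular, products of regular functions are regular, and so are their inverses when these have tame norm.

We identify $T_{x_0}\Pj^k$ with $\C^k$ by a fixed affine chart. By \eqref{tube}, this changes norms by tame factors. The matrices $D_{\hx,1}^{\pm1}$ are regular by (R).

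For $n\ge C\log K$, the vectors $u_n,v_n$ of \eqref{conv} belong to singular values that are at least twice the next ones. The lines they span are therefore functions of $x_{-n}$ with the Lipschitz property required in (R). So $G_j$ and $G'_j$ are regular. Since the angles are tamely bounded below, the orthogonal projector $\Pi_j$ onto $E_j=G_j\cap G'_{j+1}$ is regular too.

Let $\iota:\C^{\dim E_j}\to\C^k$ be a Gaussian random linear map. A small negative power of the least singular value of $\Pi_j\iota$ has a finite mean, which does not depend on $E_j$. By Fubini's theorem we can fix $\iota$ so that the frame $e_j:=\Pi_j\iota$ of $E_j$ has a tame inverse. By Proposition \ref{osel}, the matrix $B:=e^{\Lambda_j}(e_j\circ T)^{-1}D_{\hx,1}e_j$, viewed as a real matrix, satisfies the assumptions below.

\begin{prop}\label{cocycle}
Let $B:\Omega\to\mathrm{GL}_r(\R)$ and $B_n:=(B\circ T^{n-1})\cdots B$. Assume that $B^{\pm1}$ are regular and that the sequences $\|B_n^{\pm1}\|$ are mild. Then $\log\|B_n^{\pm1}\|=O(\ell(n))$ almost surely.
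\end{prop}

This implies Proposition \ref{lil}. Indeed, the frames only contribute $O(\log n)$ by \eqref{shift}, and the upper limit in Proposition \ref{lil} is $\tau$-invariant, hence constant. For the same reason, in proving Proposition \ref{cocycle} we may replace $B$ by $(H\circ T)BH^{-1}$ whenever $H^{\pm1}$ are regular.

\subsection*{Step 1: One-sided cocycles}

Let $\om'$ have the same future $\om^+$ as $\om$ and an independent past. By regularity,
\begin{equation}\label{close}
\|B(T^n\om)-B(T^n\om')\|\le Ke^{-cn}\qquad(n\ge0),
\end{equation}
where $K$ is a tame function of $(\om,\om')$. Products of consecutive factors up to time $n$, and their inverses, are bounded by $Ke^{n\ep}$. Hence $B_n(\om')^{-1}B_n(\om)$ converges exponentially fast. By the argument for (R), the limit and its inverse are regular.

Freeze the past of $\om'$ at a typical value and call the limit $H^+(\om)$. Then
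\[
B^+(\om):=H^+(T\om)B(\om)H^+(\om)^{-1}=\lim_nB_n((T\om)')^{-1}B_{n+1}(\om')
\]
depends only on $\om^+$. The same construction for $T^{-1}$ gives $H^-$, regular with regular inverse, such that $B^-:=(H^-\circ T)B(H^-)^{-1}$ depends only on $(\om^-,\om_0)$.

\subsection*{Step 2: Reduction to an amenable group}

By compactness, there is a measurable family of probability measures $m_\om$ on the variety of complete flags of $\R^r$ such that $B(\om)_*m_\om=m_{T\om}$.

We use Ledrappier's invariance principle \cite{L}, see also \cite[Chapter 7]{V}. It says that if a log-integrable linear cocycle over $T$ depends only on $\om^+$ and all its exponents are equal, then every invariant family of probability measures on projective space depends only on $\om^+$.

The flag variety embeds equivariantly in $\Pj(\otimes_i\ext^i\R^r)$, and all our exponents vanish in this representation. Applying the principle to $B^+$, and to the inverse cocycle of $B^-$ over $T^{-1}$, we get
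\[
H^+(\om)_*m_\om=m^+(\om^+),\qquad H^-(\om)_*m_\om=m^-(\om^-).
\]
Now freeze $\om^+$ at a typical value. We obtain $m^-(\om^-)=G(\om^-)_*m_0$, where $m_0$ is a fixed measure and $G^{\pm1}$ are regular. Replacing $B$ by $(G\circ T)^{-1}B^-G$, we may assume that $B$ depends only on $(\om^-,\om_0)$ and takes its values in the stabilizer $S$ of $m_0$.

By Moore's theorems \cite{M}, see also \cite[Section 3.2]{Z} and \cite{KS1}, the stabilizer of a probability measure on the flag variety is amenable. Moreover, an amenable subgroup of $\mathrm{GL}_r(\R)$ has a subgroup of finite index which, in a suitable basis, is block triangular with conformal diagonal blocks. We choose such a subgroup $S_0$ closed and normal in $S$. It is then open in $S$.

Let $Q:=S/S_0$, with representatives $s_q$. The formula $\tilde B(\om,q):=s_{B(\om)q}^{-1}B(\om)s_q$ defines an $S_0$-valued cocycle over $\hat T(\om,q):=(T\om,B(\om)q)$.

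\subsection*{Step 3: The diagonal blocks}

Fix a diagonal block. Let $u(\om)\in\R^Q$ be the vector whose $q$-th entry is the logarithm of the norm of this block of $\tilde B(\om,q)$. It has moments of all orders. Define a permutation matrix $V(\om)$ by $(V(\om)v)(q):=v(B(\om)q)$, and put
\[
V_i:=V\,(V\circ T)\cdots(V\circ T^{i-1}),\qquad b_n:=\sum_{i<n}V_i\,(u\circ T^i).
\]
The $q$-th entry of $b_n$ is the logarithm of the norm of the block of $\tilde B_n(\om,q)$. Hence $b_n/n\to0$ almost surely, and in $L^2$ by the mean ergodic theorem for $\hat T$. We show that
\begin{equation}\label{bn}
b_n=O(\ell(n))\quad\text{almost surely.}
\end{equation}

Let $\PP h:=\Ex[V\,(h\circ T)\,|\,\om^-]$. This is a contraction of the Hilbert space of square-integrable $\C^Q$-valued functions of $\om^-$. Let $g:=\Ex[u\,|\,\om^-]$ and, for $t<1$, let $h_t:=\sum_{i\ge0}t^i\PP^ig$. We claim that $h_t$ remains bounded as $t\to1$.

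Take $\om'$ as in Step 1; it is independent of $\om^-$. Since $S_0$ is open in $S$, \eqref{close} shows that $V(T^i\om)=V(T^i\om')$ and $|u(T^i\om)-u(T^i\om')|\le Ke^{-ci}$ as soon as $i\ge C\log K$. By H\"older's inequality, both differences are exponentially small in $L^2$. So is $\Gamma_i-\Gamma_{i-1}$, where $\Gamma_i:=V_i(\om)V_i(\om')^{-1}$ and $\Gamma_{-1}:=0$. Write
\[
V_i(\om)u(T^i\om)=V_i(\om)\big(u(T^i\om)-u(T^i\om')\big)+\sum_{m\le i}(\Gamma_m-\Gamma_{m-1})V_i(\om')u(T^i\om').
\]
Multiply by $t^i$, sum over $i$, and take the expectation given $\om^-$. The matrices $\Gamma_m$ and $V_m(\om')$ only involve coordinates of index less than $m$. Therefore
\[
h_t=g_t+\sum_{m\ge0}t^m\mathcal K_mh_t,\qquad
\mathcal K_mh:=\Ex\big[(\Gamma_m-\Gamma_{m-1})V_m(\om')\,h(T^m\om')\,\big|\,\om^-\big],
\]
where $g_t$ is bounded in $L^2$ uniformly in $t$. As $\om'$ is independent of $\om^-$, each $\mathcal K_m$ is a Hilbert--Schmidt operator of norm at most $C\|\Gamma_m-\Gamma_{m-1}\|_{L^2}$. So $\sum_mt^m\mathcal K_m$ converges in norm to a compact operator as $t\to1$.

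Suppose that $\|h_t\|\to\infty$ along a sequence. Then a subsequence of $h_t/\|h_t\|$ converges in norm to a unit vector $e$. From $(\Id-t\PP)h_t=g$ we get $\PP e=e$, and so $\PP^*e=e$ since $\PP$ is a contraction. But $\frac1n\sum_{i<n}\PP^ig=\Ex[b_n/n\,|\,\om^-]$ tends to $0$. Hence $g\perp e$, and $h_t\perp e$ for all $t$. This is absurd, and the claim is proved.

A weak limit $h$ of $h_t$ is real and solves $h-\PP h=g$. Following Gordin \cite{G}, set $\Delta:=u-h+V\,(h\circ T)$. Then $\Ex[\Delta\,|\,\om^-]=0$ and
\[
b_n=\sum_{i<n}V_i\,(\Delta\circ T^i)+h-V_n\,(h\circ T^n).
\]
The last two terms are almost surely $o(\sqrt n)$, because $h\in L^2$. The $q$-th entry of the sum, as a function of $(\om,q)$, is a martingale with square-integrable increments that are stationary under $\hat T$. Stout's law of the iterated logarithm \cite{St} says that such a martingale is almost surely $O(\ell(n))$ when the increments are ergodic. We apply it on each of the finitely many ergodic components of $\hat T$ and obtain \eqref{bn}.

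\subsection*{Step 4: Conclusion}

Expand the block triangular product $\tilde B_n$. Each of its blocks is a sum of $O(n^r)$ terms. Each term is a product of fewer than $r$ off-diagonal blocks and of at most $r$ runs of consecutive diagonal blocks. The off-diagonal blocks are at most $Kn^C$ by \eqref{shift}. The runs have norm $e^{O(\ell(n))}$ by \eqref{bn}. So $\log\|B_n\|\le O(\ell(n))$. Since $\log|\det B_n|=O(\ell(n))$ by \eqref{bn}, the same bound holds for $B_n^{-1}$. \qed

\section{Optimality}

We prove Theorem B. For $M$ large and $b\in[1,2]$, the map
\[
f(z,w):=\big(M(z^2-1),\ bM^2(w^2-z-2)\big)
\]
extends to an endomorphism of $\Pj^2$. The constants in $O(1/M)$ below are absolute.

\subsection*{Step 1: The action on $2$-jets}

On the bidisc of radius $3$, $f$ has four inverse branches $(z,w)\mapsto(z',w')$. Their values are within $O(1/M)$ of $(1,\pm\sqrt3)$ and $(-1,\pm1)$. Consider a graph over the $z$-axis, with slope $p$ and second derivative $t$ at $(z,w)$. Differentiating twice, we find that its image under a branch is a graph with
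\[
p'=\frac1{2w'}\Big(1+\frac{2z'p}{bM}\Big),\qquad t'=\kappa t+\eta,\qquad\kappa:=\frac{2z'^2}{bw'},\quad\eta:=\frac1{w'}\Big(\frac p{bM}-p'^2\Big).
\]
The maps $(z,w,p)\mapsto(z',w',p')$ are $O(1/M)$-contractions of the polydisc of radius $3$. We can thus identify $(X,\hat\mu,\tau)$ with the Bernoulli shift $(\Omega,\Pb,T)$ on four symbols. The past $\om^-$ determines $x_0$ and an invariant slope $p$ at $x_0$, and $\om_0$ selects the next branch. We obtain a cocycle of affine maps $\Aff(\om):t\mapsto\kappa t+\eta$.

As $df$ is triangular, the exponents are $\chi_z=\int\log|2Mz|\,d\mu$ and $\chi_w=\int\log|2bM^2w|\,d\mu$. Hence
\[
2\chi_z-\chi_w=\int\log|\kappa|\,d\Pb=\log\big(2\cdot3^{-1/4}/b\big)+O(1/M).
\]
This is continuous in $b$ and changes sign on $[1,2]$. We choose $b$ so that it vanishes; then $\Lambda_1=2\Lambda_2$.

The H\"older function $\log|\kappa|$ has mean zero and takes different values at two fixed points of $T$. By Liv\v sic's theorem it is not a coboundary. Its Birkhoff sums therefore satisfy the central limit theorem and the law of the iterated logarithm with a variance $\sigma^2>0$, see \cite{PS}.

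Up to $O(1/M)$ in the coefficients, the four possible maps $\Aff$ at a given $\om^-$ are
\[
t\mapsto\pm\tfrac1{\sqrt3}\big(\tfrac{2t}b-\tfrac1{12}\big),\qquad t\mapsto\pm\big(\tfrac{2t}b-\tfrac14\big).
\]
So there is an absolute constant $c_0>0$ such that
\begin{equation}\label{sep}
\text{for every $t\in\C$, two of the four images of $t$ are at distance at least }c_0(1+|t|).
\end{equation}
If $\om$ and $\om'$ have the same future, then $\Aff(T^n\om)-\Aff(T^n\om')$ has coefficients at most $(C/M)^{n+1}$. The coefficients of $\Aff^{\pm1}$ are bounded independently of $M$. Hence $H(\om,\om'):=\lim_n\Aff_n(\om')^{-1}\Aff_n(\om)$ exists and equals $\Id+O(1/M)$. It satisfies $\Aff_n(\om')H(\om,\om')=H(T^n\om,T^n\om')\Aff_n(\om)$.

\subsection*{Step 2: Every second derivative becomes large}

Say that $t$ is \emph{exceptional} for $\om$ if $\limsup_n\ell(n)^{-1}\log^+|\Aff_n(\om)t|<\sigma$. We show that almost surely no $t$ is exceptional.

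By the law of the iterated logarithm for $\log|\kappa|$, there is almost surely at most one exceptional value. Its existence is an invariant event. Suppose that this event has probability one, and call the value $Y(\om)$. Then $Y(T\om)=\Aff(\om)Y(\om)$, and $Y(\om')=H(\om,\om')Y(\om)$ for typical $\om,\om'$ with the same future.

Let $\om$ and $\tilde\om$ have the same past and independent futures, and let $S_n:=\sum_{i=1}^n\log|\kappa(T^{-i}\om)|$. Then
\[
|Y(T^{-n}\om)-Y(T^{-n}\tilde\om)|=e^{-S_n}|Y(\om)-Y(\tilde\om)|.
\]
The left-hand side is bounded in probability. On the other hand, $S_n/\sqrt n$ is asymptotically normal. It is also asymptotically independent of any fixed event, because a change of finitely many coordinates alters $S_n$ by $O(1)$. This forces $Y(\om)=Y(\tilde\om)$ almost surely. So $Y$ depends only on $\om^-$.

Now fix a typical past, with value $Y$, and typical coordinates $(\om_i)_{i\ge1}$. Let $\om_0$ take its four values. The four images of $Y$ are the exceptional values of four sequences with the same future. They therefore differ by $O(1/M)(1+|Y|)$. For large $M$ this contradicts \eqref{sep}.

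\subsection*{Step 3: Conclusion}

Let $\varphi_n$ be as in Theorem B. We may assume that $\rho_n\le1$ and, after scaling, that the $\varphi_n$ are uniformly bi-Lipschitz. The preimage under $\varphi_0$ of a suitable line through $0$ is a germ of graph with the invariant slope at $x_0$. Let $t$ be its second derivative.

The image of this germ under $f_\hx^{-n}$ has bounded slope and second derivative $\Aff_n(\om)t$. It is also the preimage of a line under $\varphi_n$. By Cauchy's estimates, the second derivatives of $\varphi_n$ at $x_{-n}$ are $O(1/\rho_n)$. Hence $|\Aff_n(\om)t|\le C/\rho_n$. Since $t$ is not exceptional, Theorem B holds with $c=\sigma/2$. \qed

\begin{rem}\label{cheb}
For $f(z)=z^2-2$, no inverse branch is defined on a ball containing the critical value $-2$. So $\hat\mu\{r_\hx<t\}\ge c\sqrt t$. Moreover $|x_{-n}|\le n^{-1/2}$ infinitely often almost surely, by the Borel--Cantelli lemma applied to disjoint blocks of branches. Near $x_{-n}$, the injective map $\varphi_{\hx,n}$ is a multiple of $\varphi_{\hx,n-1}\circ f$. At those times, $\rho_{\hx,n}$ and $\rho_{\hx,n-1}$ therefore cannot both exceed $Cn^{-1/2}$.
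\end{rem}

\section{Appendix}

\subsection{A covering lemma}

\begin{lem}\label{cover}
Let $a\ge1$ be an integer. Let $\mathcal B_m\subset\Sigma$ depend only on the first $am$ symbols, with $\nu(\mathcal B_m)\le Ce^{-cm}$. Let $U(\om)\subset\N$ be the union of the intervals $[i,i+am[$ such that $0\le i<n$, $m\ge M$ and $s^i\om\in\mathcal B_m$. For every $\ep>0$ and all large enough $M$, the probability that $\operatorname{Card}U>n\ep$ is exponentially small in $n$.
\end{lem}

\begin{proof}
If $\operatorname{Card}U>n\ep$, one can select finitely many disjoint intervals in the family whose indices satisfy $\sum m\ge n\ep/(2a)$. Events attached to disjoint intervals are independent. Summing over all possible selections, the probability is at most
\[
e^{-cn\ep/(4a)}\Big(1+C\sum_{m\ge M}e^{-cm/2}\Big)^n.\qedhere
\]
\end{proof}

By \eqref{code}, for $c$ small the events $\mathcal B^0_m:=\{\dist(\pi_m,\pi_{m+1})>e^{-cm}\}$ satisfy the assumptions of this lemma. Outside $\bigcup_{m\ge M}\mathcal B^0_m$ we have $\dist(\pi,\pi_M)\le Ce^{-cM}$ almost surely.

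\subsection{Proof of Lemma \ref{LD1}}

The function $\psi$ lies between two continuous functions whose integrals are arbitrarily close. So we may assume that $\psi$ is continuous. For large $M$, the integrals of $\psi\circ\pi$ and $\psi\circ\pi_M$ differ by less than $\ep/4$. The same is true of their values at $s^i\om$, for every $i<nN$ outside the set $U$ associated with the $\mathcal B^0_m$. By Lemma \ref{cover}, the times in $U$ contribute less than $n\ep/4$, except with exponentially small probability. Finally, the variables $\psi\circ\pi_M\circ s^{iN}$ split into $M$ families of bounded independent variables, to which Hoeffding's inequality applies. \qed

\subsection{Proof of Lemma \ref{LD2}}

Let $M_0$ be a large integer and $l_m:=\lfloor m/M_0\rfloor$. Define
\[
\Theta_m:=\exp\Big(-\sum_{i<l_m}J\circ f^i\Big)=e^{-C_0l_m}|\det df^{l_m}|.
\]
If $M_0$ is large enough, then $\Theta_m$ is $e^m$-Lipschitz, and Lemma \ref{ueda} gives $\mu\{\Theta_m\le3e^{-m}\}\le Ce^{-cm}$. Choose $a\ge2$ such that, for large $m$, we have $\dist(\pi,\pi_{am})\le e^{-2m}$ outside $\bigcup_{m'\ge am}\mathcal B^0_{m'}$. Then the events
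\[
\mathcal B_m:=\mathcal B^0_m\cup\{\Theta_m\circ\pi_{am}\le2e^{-m}\}
\]
satisfy the assumptions of Lemma \ref{cover}. Let $M\ge M_0$ be a large integer and $x=\pi(\om)$. If $i<n$, $m\ge M$ and $\Theta_m(f^ix)\le e^{-m}$, then $s^i\om\in\mathcal B_{m'}$ for some $m'\ge m$. In that case $[i,i+m[\,\subset U(\om)$.

Consider a time $i<n$ with $J(f^ix)>M$. Then $\Theta_M(f^ix)\le e^{-M}$. By the Borel--Cantelli lemma, there is almost surely a largest $m\ge M$ with $\Theta_m(f^ix)\le e^{-m}$. The interval $I_i:=[i,i+l_m[$ is nonempty and contained in $U$. As $J\ge0$, the maximality of $m$ gives
\[
\sum_{i'\in I_i}J(f^{i'}x)<m+1\le2M_0\operatorname{Card}I_i.
\]
Going from left to right, we cover all such times by disjoint intervals $I_i$. Hence
\[
\sum_{i<n}(J(f^ix)-M)^+\le2M_0\operatorname{Card}U,
\]
and we conclude by Lemma \ref{cover}. \qed

\end{document}
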